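\documentclass{article}
\title{An elementary proof of the pairwise coupling theorem\\ and of its sharpness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\maketitle

\begin{abstract}
  Angel and Spinka showed that random variables with a common dominating measure can be coupled so that every pair at total variation distance $x$ disagrees with probability at most $2x/(1+x)$.
  We give a proof that uses no Poisson process: $n$ variables are coupled by drawing at most $n$ points, and one more variable can always be added without changing the others.
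  The proof needs no topology, and shows that the dominating measure is unnecessary.
  We also give a short proof that the bound cannot be lowered at any single $x$.
  This contains their optimality theorem and answers a question they left open.
\end{abstract}

\section{Introduction}

To \textbf{couple} a collection of random variables is to realize them all on one probability space, each with its given law.
We keep the same names for the coupled variables.
The variables of a collection take values in a common measurable space $\Omega$.
We assume only that the diagonal of $\Omega\times\Omega$ is measurable, so that $\{X\neq Y\}$ is an event.

In every coupling, $\P(X\neq Y)$ is at least the \textbf{total variation distance}
\[ \dTV(X,Y) := \sup_B |\P(X\in B)-\P(Y\in B)| . \]
Equality is attainable for one pair, but in general not for all pairs of a collection at once.
The main theorem of Angel and Spinka \cite[Theorem 2]{AS} bounds the loss in terms of the function
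\[ F(x) := \frac{2x}{1+x} . \]

\begin{thm}\label{T:main}
  Every collection $\cS$ of random variables has a coupling in which
  \[ \P(X\neq Y) \le F(\dTV(X,Y)) \qquad\text{for all } X,Y\in\cS . \]
\end{thm}

In \cite{AS}, the laws are assumed to have densities with respect to one $\sigma$-finite measure.
We prove that statement first, and then observe that the assumption can be dropped.

\medskip

The theorem goes back to Broder's min-hash \cite{Broder}, which selects from each finite set its first element in a common random order.
For general laws on a finite set, Kleinberg and Tardos \cite{KT} and Holenstein \cite{Hol} use a common infinite sequence of random points, from which each variable takes the first point under the graph of its density.
For an infinite collection, the union of the regions under the graphs may have infinite measure, and then it has no uniform point.
Angel and Spinka overcome this with a Poisson process.
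Their second construction is a form of the Poisson functional representation of Li and El Gamal \cite{LE}.
On Polish spaces, Li and Anantharam \cite[Appendix C]{LA} removed the dominating measure from the bound $2\dTV$ by a transfinite construction of mutually singular measures, each with its own Poisson process.
An undominated version for standard Borel spaces, also based on the Poisson coupling, is given in \cite[Appendix A]{A+}.

We keep the idea of sampling under the graphs, but never consider more than finitely many graphs at a time.
The Poisson process is replaced by one observation (Lemma~\ref{L:insert}): a new variable can be accommodated by inserting at most one point into a finite list.
The resulting law is that of Coupling~I in \cite{AS}.
In the dominated case the saving is in tools, not in length, and a reader who takes Poisson processes for granted will find the argument of \cite{AS} no longer than ours.
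The larger savings come in the undominated case and in the proof of sharpness, to which we now turn.

\medskip

Following \cite{AS}, call $f\colon[0,1]\to[0,1]$ a \textbf{disagreement bound} if every finite collection has a coupling with $\P(X\neq Y)\le f(\dTV(X,Y))$ for all pairs.
Bavarian et al.\ \cite{B+} proved that $f\ge F$ when $f$ is non-decreasing.
Without monotonicity, Angel and Spinka proved that $f(x)\ge F(x)$ at certain rational $x$, and that $f\le F$ on an open interval forces $f=F$ there \cite[Theorem 3]{AS}.
They asked whether $f\ge F$ always holds.
It does.

\begin{thm}\label{T:sharp}
  Let $x\in(0,1)$ and $\eps>0$.
  There is a finite collection of random variables, any two at total variation distance exactly $x$, such that in every coupling some pair has $\P(X\neq Y)\ge F(x)-\eps$.
\end{thm}

\begin{corollary}\label{C:bounds}
  A function $f\colon[0,1]\to[0,1]$ is a disagreement bound if and only if $f\ge F$.
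\end{corollary}

The corollary is immediate from the two theorems, the endpoints being covered by the trivial bound $f(x)\ge x$.
It contains Theorem~3 and the pointwise lower bounds of \cite{AS}, and answers the first two questions in Section~4 of that paper.

We prove Theorem~\ref{T:main} in Section~\ref{sec:coupling} and Theorem~\ref{T:sharp} in Section~\ref{sec:optimality}.
The two proofs are independent.

\section{The coupling construction}
\label{sec:coupling}

Suppose for now that each $X\in\cS$ has a density $f_X$ with respect to a $\sigma$-finite measure $\mu$.
Let $m:=\mu\times\Leb$ on $\Omega\times(0,\infty)$.
A point is \textbf{uniform} in a set $A$ if its law is $m(\,\cdot\cap A)/m(A)$.
Define the \textbf{regions}
\[ A_X := \{(x,s) : s\le f_X(x)\}, \qquad A_J := \bigcup_{X\in J} A_X \quad\text{for finite } J\subset\cS . \]
Then $m(A_X)=1$, and $m(A_X\setminus A_Y)=\int (f_X-f_Y)^+\,d\mu=\dTV(X,Y)$.

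\subsection{Finite collections}

A \textbf{run} for a finite set $I\subset\cS$ is the following procedure.
At first, all members of $I$ are waiting.
While the set $J$ of waiting variables is non-empty, draw a point $(x,s)$ which, given the past, is uniform in $A_J$.
Each $X\in J$ whose region contains the point takes the value $x$ and stops waiting.
The run ends after at most $|I|$ steps.
Let $Q_I$ be the joint law of the values.

Runs for one or two variables behave as we want:
\begin{itemize}
\item $Q_{\{X\}}$ is the law of $X$, since the first coordinate of a uniform point in $A_X$ has density $f_X$.
\item Under $Q_{\{X,Y\}}$, we have $X=Y$ whenever the first point lies in both regions.
  With $\alpha:=\dTV(X,Y)$, this has probability
  \[ \frac{m(A_X\cap A_Y)}{m(A_X\cup A_Y)} = \frac{1-\alpha}{1+\alpha} = 1-F(\alpha) . \]
\end{itemize}
It therefore suffices to find a law on $\Omega^\cS$ whose finite-dimensional marginals are the $Q_I$.

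\begin{lemma}\label{L:insert}
  Let $I\subset\cS$ be finite and let $Y\in\cS\setminus I$.
  Using additional independent randomness, a run for $I$ can be turned into a run for $I\cup\{Y\}$ in which the members of $I$ keep their values.
\end{lemma}

\begin{proof}
  Replay the given run.
  Suppose that $Y$ is still waiting, and let $J$ be the set of waiting members of $I$, possibly empty.
  With probability $m(A_Y\setminus A_J)/m(A_Y\cup A_J)$, insert a new point, uniform in $A_Y\setminus A_J$.
  Otherwise, use the next point of the given run, which is uniform in $A_J$ given everything seen so far.
  Together, the two cases produce a uniform point in $A_Y\cup A_J$, as a run for $I\cup\{Y\}$ requires.
  Once $Y$ has a value, use the remaining points of the given run.
  An inserted point lies outside $A_J$, so it affects no member of $I$.
\end{proof}

Repeated use of the lemma shows that $Q_J$ is a marginal of $Q_I$ whenever $J\subset I$.
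This proves Theorem~\ref{T:main} for finite collections.

\subsection{Infinite collections}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  Let $T\subset\cS$ be countable, and add its members one at a time using Lemma~\ref{L:insert}.
  Each addition needs only finitely many independent coins and points: at most one of each for every possible $J$.
  No value is ever changed, so we obtain a law $Q_T$ on $\Omega^T$ with finite-dimensional marginals $Q_I$.
  These marginals determine $Q_T$, and hence $Q_T$ is a marginal of $Q_{T'}$ for countable $T'\supset T$.

  Every event $C$ in the product $\sigma$-algebra of $\Omega^\cS$ depends only on a countable set $T$ of coordinates.
  Put $Q(C):=Q_T(C)$, which does not depend on the choice of $T$.
  One countable $T$ serves for any sequence of events, so $Q$ is countably additive.
  This is the required coupling, and the theorem as stated in \cite{AS} is proved.

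  Finally, we remove $\mu$.
  In a step of a run with waiting set $J$, the probability that $x\in B$ and that exactly the members of a non-empty set $K\subset J$ stop waiting is
  \[ \int_B \Big(\min_{X\in K} f_X - \max_{X\in J\setminus K} f_X\Big)^+ d\mu \ \bigg/ \int_\Omega \max_{X\in J} f_X \,d\mu , \]
  where an empty maximum is $0$.
  Both integrands are homogeneous of degree one in the densities, so neither integral depends on the dominating measure.
  Thus $Q_I$ depends only on the laws of the members of $I$.
  Every countable $T$ is dominated by a mixture of its laws, so each $Q_T$ exists in general, and $Q$ is defined as before.
\end{proof}

\section{Optimality of the bound}
\label{sec:optimality}

The value $F(x)$ arises here for the same reason as in \cite{B+}.
Suppose that each of many sets contains each symbol independently with probability $q$, and must select one of its symbols.
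Agreement is most frequent when every set selects its least symbol.
The $i$-th symbol is then selected with frequency $b_i:=q(1-q)^{i-1}$, and the frequency of agreement is
\begin{equation}\label{eq:geometric}
  \sum_{i\ge1} b_i^2 = \frac{q}{2-q} ,
\end{equation}
which equals $1-F(x)$ when $q=1-x$.

The distances between such random sets fluctuate, which is why monotonicity is needed in \cite{B+}.
We make all distances equal by taking the symbols to be affine maps, as in universal hashing \cite{CW}.
There are few enough of these maps that one random set is typical for all of them at once.

For a prime $n$, let $G$ be the set of maps $t\mapsto ut+v$ on $\Z_n$ with $u\neq0$.
For $s\neq t$, the map $g\mapsto(g(s),g(t))$ is a bijection from $G$ onto the ordered pairs of distinct elements of $\Z_n$.

\begin{lemma}\label{L:cover}
  Let $0<p<q<1$ and $\delta>0$.
  For every large prime $n$, there is a set $R\subset\Z_n$ with $|R|-1\ge p(n-1)$ such that, for all $k\ge1$ and $g_1,\dots,g_k\in G$,
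  \begin{equation}\label{eq:cover}
    \#\{t\in\Z_n : g_i(t)\in R \text{ for some } i\} \le \big(1-(1-q)^k+\delta\big)\,n .
  \end{equation}
\end{lemma}

We use McDiarmid's inequality \cite{McD}: if $W$ is a function of $n$ independent variables, and changing any one of them changes $W$ by at most $c$, then $\P(W\ge\E W+\lambda)\le e^{-2\lambda^2/(nc^2)}$ for $\lambda>0$.

\begin{proof}
  Put each element of $\Z_n$ in $R$ independently with probability $q$.
  By the law of large numbers, the size condition holds with probability tending to $1$.

  Fix $K$ with $(1-q)^K\le\delta$, so that \eqref{eq:cover} is trivial for $k>K$.
  For $k\le K$ and given $g_1,\dots,g_k$, let $W$ be the left-hand side of \eqref{eq:cover}.
  Each $t$ has at most $k$ distinct images $g_i(t)$, so $\E W\le(1-(1-q)^k)n$.
  Each $g_i$ is a bijection, so adding or removing one element of $R$ changes $W$ by at most $k$.
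  Hence \eqref{eq:cover} fails with probability at most $e^{-2\delta^2n/K^2}$.
  There are at most $Kn^{2K}$ tuples to consider, and a union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
  Let $p:=1-x$.
  Since $p/(2-p)=1-F(x)$, we may choose $q\in(p,1)$ and $\delta>0$ with
  \[ \frac{q}{2-q}+2\delta \le 1-F(x)+\eps . \]
  Take $n$ and $R$ from Lemma~\ref{L:cover}, and let $r:=|R|\ge2$.
  The sets $G_t:=\{g\in G : g(t)\in R\}$ satisfy
  \[ |G_t|=r(n-1) \qquad\text{and}\qquad |G_s\cap G_t|=r(r-1) \quad\text{for } s\neq t . \]
  For $t\in\Z_n$, let $X_t$ equal each element of $G_t$ with probability $p/(r(r-1))$.
  These probabilities sum to $p(n-1)/(r-1)\le1$.
  With the remaining probability, let $X_t$ equal a private symbol $*_t$ (a device also used in \cite[Proposition 9]{AS}).
  Any two of these laws have common mass $p$, so $\dTV(X_s,X_t)=x$ for $s\neq t$.

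  Consider any coupling, and fix an outcome in which each $X_t$ lies in $G_t\cup\{*_t\}$.
  Let $a_i$ be the fraction of $t\in\Z_n$ for which $X_t=g_i$, where $G=\{g_1,\dots,g_N\}$ is listed so that $a_1\ge\dots\ge a_N$.
  Put $a_{N+1}:=0$.
  Since $X_t=g_i$ implies $g_i(t)\in R$, and $b_1+\dots+b_k=1-(1-q)^k$, inequality \eqref{eq:cover} gives
  \[ \sum_{i=1}^k (a_i-b_i) \le \delta \qquad\text{for all } k\le N . \]
  Using $a^2-b^2\le2a(a-b)$ and summing by parts,
  \begin{equation}\label{eq:squares}
    \sum_{i=1}^N (a_i^2-b_i^2)
    \le 2\sum_{i=1}^N a_i(a_i-b_i)
    = 2\sum_{k=1}^N (a_k-a_{k+1})\sum_{i=1}^k(a_i-b_i)
    \le 2a_1\delta \le 2\delta .
  \end{equation}
  Private symbols produce no agreements.
  By \eqref{eq:geometric} and \eqref{eq:squares}, the fraction of ordered pairs $s\neq t$ with $X_s=X_t$ is therefore
  \[ \sum_{i=1}^N a_i\cdot\frac{na_i-1}{n-1} \le \sum_{i=1}^N a_i^2 \le \frac{q}{2-q}+2\delta \le 1-F(x)+\eps . \]
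  This holds almost surely.
  Taking expectations, some pair $s\neq t$ has $\P(X_s\neq X_t)\ge F(x)-\eps$.
\end{proof}

\section{Open questions}

The collections in Theorem~\ref{T:sharp} grow as $\eps\to0$.
For $x=1/k$, there are $k+1$ variables that work with $\eps=0$ \cite[Proposition 7]{AS}.

\begin{question}
  For which $x\in(0,1)$ does Theorem~\ref{T:sharp} hold with $\eps=0$?
\end{question}

Our coupling is defined on $\Omega^\cS$, which may be very large.
The proof therefore leaves untouched the following question of Li and Anantharam \cite{LA}.

\begin{question}
  Can all real random variables be realized as Lebesgue measurable functions on $[0,1]$ so that $\P(X\neq Y)\le2\dTV(X,Y)$ for every pair?
\end{question}

\end{document}
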